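\documentclass[preprint,reqno,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\upgr}{\overline{gr}}
\DeclareMathOperator{\logr}{\underline{gr}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Short Proof That Descent Sets and Peak Sets Attain Every Possible Growth Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $I \subseteq \NN$, let $d_n(I)$ and $p_n(I)$ be the numbers of permutations of $[n]$ with descent set, respectively peak set, equal to $I \cap [n-1]$. Omar and Troyka proved that every $L \in [0,2/\pi]$ is the limit of $(d_n(I)/n!)^{1/n}$ for some $I$. We give a short proof, based on one application of independence and the pigeonhole principle. For $L>0$ it keeps $d_n(I)/n!$ within constant factors of $L^n$. The same argument shows that every $L \in [0,1/\sqrt[3]{3}]$ is the limit of $(p_n(I)/n!)^{1/n}$ for some $I$. This answers a question of Omar and Troyka, and it quickly gives their density theorem for periodic peak sets.
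\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{descent} of a permutation $\sigma \in \Sn$ is a position $i$ with $\sigma_i > \sigma_{i+1}$. Given $I \subseteq \NN = \{1,2,\ldots\}$, write $d_n(I)$ for the number of $\sigma \in \Sn$ whose set of descents is $I \cap [n-1]$. The oldest example is $I = \{2,4,6,\ldots\}$, where the permutations being counted are the \emph{alternating} ones and $d_n(I)$ is the Euler number $E_n$. Andr\'e \cite{Andre} showed that $\sum_n E_n t^n/n! = \tan t + \sec t$, and the pole at $\pi/2$ gives the classical estimate (see \cite{Stanley})
\begin{equation}\label{eq:andre}
\frac{E_n}{n!} \sim \frac{4}{\pi}\left(\frac{2}{\pi}\right)^n.
\end{equation}

The study of general $I$ goes back to MacMahon \cite{MacMahon}. Bender, Helton and Richmond \cite{BHR} found the asymptotics of $d_n(I)$ for nearly periodic sets, and Luck \cite{Luck} examined periodic, aperiodic and random sets from the viewpoint of statistical physics. Niven and de Bruijn identified the extreme case.

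\begin{thm}[\cite{Niven,deBruijn}]\label{thm:niven}
For all $n$ and all $I \subseteq \NN$, we have $d_n(I) \le E_n$.
\end{thm}

The \emph{growth rate} $\gr d_n(I)$ is the limit of $(d_n(I)/n!)^{1/n}$, if there is one. By Theorem~\ref{thm:niven} and \eqref{eq:andre}, it lies in $[0,2/\pi]$. The main theorem of Omar and Troyka \cite[Thm.\ 1.3]{OT} says that there is no other restriction. Our purpose is to give a simpler proof of it, in the following sharper form. Here $a_n = \Theta(L^n)$ means that $a_n/L^n$ stays between two positive constants.

\begin{thm}\label{thm:descents}
Each $L \in [0,2/\pi]$ equals $\gr d_n(I)$ for some $I \subseteq \NN$. If $L>0$, then $I$ can be chosen so that $d_n(I)/n! = \Theta(L^n)$.
\end{thm}

We keep the guiding idea of \cite{OT}, which is to build $I$ from left to right, using an increasing stretch when $d_n(I)/n!$ is too large and an alternating stretch when it is too small. In \cite{OT} the construction advances by one or two positions at a time. Its analysis needs the comparison theorem of Niven and de Bruijn, a chain of inequalities, and four cases to control what happens between changes of direction, and it locates $d_n(I)/n!$ up to a polynomial factor. We instead advance by whole blocks of one fixed length, and at each junction we take whichever of an ascent and a descent is more likely. The effect of a block is then known up to a factor of $2$, whatever came before it, and the analysis reduces to the invariance of one interval.

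Omar and Troyka also prescribe the lower and upper growth rates $\logr d_n(I)$ and $\upgr d_n(I)$, defined with $\liminf$ and $\limsup$ in place of the limit \cite[Thm.\ 3.15]{OT}. We recover this as Theorem~\ref{thm:infsup}.

There is a parallel story for \emph{peaks}, the positions $i$ with $1<i<n$ and $\sigma_{i-1} < \sigma_i > \sigma_{i+1}$. Write $p_n(I)$ for the number of $\sigma \in \Sn$ whose set of peaks is $I \cap [n-1]$, and define its growth rates in the same way. These numbers were studied by Billey, Burdzy and Sagan \cite{BBS}, and Kasraoui found their maximum.

\begin{thm}[{\cite[Thms.\ 1.1 and 1.2]{Kasraoui}}]\label{thm:kasraoui}
For $n \ge 6$, the maximum of $p_n(I)/n!$ over all $I$ is $C \cdot 3^{-\lfloor n/3 \rfloor}$, where $C = 9/5$, $6/5$ or $1$ according as $n \equiv 0$, $1$ or $2 \pmod 3$.
\end{thm}

Thus $\gr p_n(I)$ lies in $[0,1/\sqrt[3]{3}]$. The second main result of Omar and Troyka \cite[Thm.\ 1.5]{OT} is that periodic sets give a dense subset of this interval, and they ask which of its points are attained exactly \cite[Problem 5.1]{OT}. Our argument reproves the former and answers the latter; we know of no earlier answer.

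\begin{thm}\label{thm:peaks}
Let $L \in [0,1/\sqrt[3]{3}]$.
\begin{itemize}
\item[(a)] There is $I \subseteq \NN$ with $\gr p_n(I) = L$. If $L>0$, then $I$ can be chosen so that $p_n(I)/n! = \Theta(L^n)$.
\item[(b)] There are periodic sets $I$ for which $\gr p_n(I)$ exists and is arbitrarily close to $L$.
\end{itemize}
\end{thm}

Section~\ref{sec:def} restates the problem in terms of binary words and random sequences. Theorem~\ref{thm:descents} is proved in Section~\ref{sec:descents} and Theorem~\ref{thm:peaks} in Section~\ref{sec:peaks}, and Section~\ref{sec:conclusion} closes with a question. The only enumerative result that we use without proof is \eqref{eq:andre}. Theorems~\ref{thm:niven} and~\ref{thm:kasraoui} serve only to show that the two intervals cannot be enlarged.

\section{Definitions and notation}\label{sec:def}

All words are over the alphabet $\{0,1\}$. We write $|u|$ for the length of $u$, $w|_n$ for the prefix of $w$ of length $n$, $u^r$ for $r$ copies of $u$, and $u^\omega$ for $uuu\cdots$. An infinite word $w$ is identified with the set $I = \{i : w_i = 1\}$, which gives meaning to $d_n(w)$ and $p_n(w)$.

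Descents and peaks are defined for any sequence of $n$ distinct real numbers. The \emph{descent word} of the sequence is the word of length $n-1$ with $1$'s exactly at the descents, and the \emph{peak word} is the word of length $n-1$ with $1$'s exactly at the peaks. For example, $2,6,5,1,4,3$ has descent word $01101$ and peak word $01001$.

Following a standard device (see \cite[Sec.\ 3]{Luck}), let $X_1, X_2, \ldots$ be independent uniform random numbers in $[0,1]$. For a word $u$ of length $n-1$, put
\begin{align*}
D(u) &= \Pr(X_1,\ldots,X_n \text{ has descent word } u),\\
P(u) &= \Pr(X_1,\ldots,X_n \text{ has peak word } u).
\end{align*}
Both equal $1$ on the empty word. The $n!$ relative orders of $X_1,\ldots,X_n$ are equally likely, so
\[
d_n(w)/n! = D(w|_{n-1}) \quad\text{and}\quad p_n(w)/n! = P(w|_{n-1}).
\]
Lengthening a word only adds conditions, so
\begin{equation}\label{eq:mono}
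D(uv) \le D(u) \quad\text{and}\quad P(uv) \le P(u).
\end{equation}

\section{Descents}\label{sec:descents}

This section contains one lemma, followed by the proof of Theorem~\ref{thm:descents} and its extension to lower and upper growth rates.

\subsection{Joining two words}

For finite words $u$ and $v$, let $u * v$ be whichever of $u0v$ and $u1v$ has the larger value of $D$, taking the first in case of a tie. Note that $u*v$ begins with $u$ and has length $|u|+|v|+1$.

\begin{lem}\label{lem:join}
For all finite words $u$ and $v$,
\[
\tfrac12 D(u)D(v) \le D(u*v) \le D(u)D(v).
\]
\end{lem}

\begin{proof}
Let $|u| = n-1$ and $|v| = k-1$. The sequence $X_1,\ldots,X_{n+k}$ has descent word $u0v$ or $u1v$ exactly when its first $n$ terms have descent word $u$ and its last $k$ terms have descent word $v$. By independence,
\[
D(u0v) + D(u1v) = D(u)D(v),
\]
and the larger summand is at least half of the sum.
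\end{proof}

The identity in this proof is MacMahon's multiplication rule \cite{MacMahon}; it is also \cite[Lem.\ 3.1]{OT}. For instance, $D(0)D(0) = \frac14$ splits as $D(000) + D(010) = \frac1{24} + \frac5{24}$, so $0*0 = 010$.

\subsection{Words with a prescribed growth rate}

\begin{proof}[Proof of Theorem~\ref{thm:descents}]
The word $0^\omega$ has growth rate $0$, since $D(0^{n-1}) = 1/n!$, and the word $(01)^\omega$ settles the case $L = 2/\pi$ by \eqref{eq:andre}. For $0<L<2/\pi$, these two growth rates allow us to fix $k \ge 2$ so large that the prefixes $x$ of $0^\omega$ and $y$ of $(01)^\omega$ of length $k-1$ satisfy
\[
D(x) \le L^k \le \tfrac12 D(y).
\]
Put $c = \frac12 D(x)$ and $R(u) = D(u)/L^{|u|}$. Joining $x$ or $y$ to a word $u$ adds $k$ letters, so Lemma~\ref{lem:join} gives
\[
c \le \frac{R(u*x)}{R(u)} \le \frac{D(x)}{L^k} \le 1
\quad\text{and}\quad
1 \le \frac{R(u*y)}{R(u)} \le \frac{1}{L^k} \le \frac1c.
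\]
Start from the empty word, for which $R = 1$, and apply the following rule forever:
\[
\text{replace $u$ by $u*x$ if $R(u)>1$, and by $u*y$ otherwise.}
\]
A value of $R$ above $1$ is multiplied by a factor in $[c,1]$, and any other value by a factor in $[1,1/c]$. Hence $R$ never leaves $[c,1/c]$.

The words produced are the prefixes of lengths $0,k,2k,\ldots$ of an infinite word $w$. Given $n$, choose $j$ with $jk < n \le (j+1)k$. By \eqref{eq:mono},
\[
cL^{n+k} \le D(w|_{(j+1)k}) \le \frac{d_n(w)}{n!} \le D(w|_{jk}) \le \frac{L^{n-k}}{c}.
\]
Thus $d_n(w)/n! = \Theta(L^n)$, and in particular $\gr d_n(w) = L$.
\end{proof}

To illustrate, take $L = 1/2$. We may use $k=4$, $x = 000$ and $y = 010$, since $\frac1{24} \le \frac1{16} \le \frac5{48}$. The construction begins as follows.
\[
\begin{array}{l|c|c|c}
u & D(u) & R(u) & \text{next block} \\ \hline
\text{empty} & 1 & 1 & y \\
1010 & 16/5! & \approx 2.13 & x \\
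1010\,1000 & 1856/9! & \approx 1.31 & x \\
1010\,1000\,1000 & 1307008/13! & \approx 0.86 & y
\end{array}
\]

Lemma~\ref{lem:join} also lets us pass back and forth between two growth rates, in the manner of Riemann's rearrangement theorem.

\begin{thm}\label{thm:infsup}
Whenever $0 \le L \le L' \le 2/\pi$, some infinite word $w$ satisfies $\logr d_n(w) = L$ and $\upgr d_n(w) = L'$.
\end{thm}

\begin{proof}
Let $z$ and $z'$ be the words constructed above for $L$ and $L'$; all their prefixes have positive probability. For each $m \ge 1$ we will choose $v_m$ to be $z|_{m-1}$ or $z'|_{m-1}$. Let $u_1 = v_1$ be the empty word, let $u_m = u_{m-1} * v_m$ for $m \ge 2$, and let $w$ be the infinite word having every $u_m$ as a prefix. Then $|u_m| = n_m - 1$, where $n_m = 1+2+\cdots+m$. Put
\[
g_m = \bigl(D(v_1)D(v_2)\cdots D(v_m)\bigr)^{1/n_m}.
\]
Lemma~\ref{lem:join} gives $2^{-m/n_m} g_m \le D(u_m)^{1/n_m} \le g_m$. For $n_m \le n \le n_{m+1}$, \eqref{eq:mono} gives
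\[
D(u_{m+1})^{1/n_m} \le (d_n(w)/n!)^{1/n} \le D(u_m)^{1/n_{m+1}}.
\]
Since $m/n_m \to 0$ and $n_{m+1}/n_m \to 1$, the lower and upper growth rates of $w$ are $\liminf g_m$ and $\limsup g_m$.

Now $g_m$ is the geometric mean of the numbers $D(v_j)^{1/j}$ for $j \le m$, with weights $j$. Whatever our choices, all limit points of these numbers lie in $[L,L']$, so the same is true of $g_m$ by the Stolz--Ces\`aro theorem. For the same reason, $g_m \to L$ if we always choose $z$ from some point on, and $g_m \to L'$ if we always choose $z'$ from some point on. We may therefore choose $z$ until $g_m$ is within $1$ of $L$, then $z'$ until it is within $\frac12$ of $L'$, then $z$ until it is within $\frac13$ of $L$, and so on, taking at least one step in each phase. Then $\liminf g_m = L$ and $\limsup g_m = L'$.
\end{proof}

\section{Peaks}\label{sec:peaks}

To run the proof of Theorem~\ref{thm:descents} for peaks, we need a way to join words and a word for each endpoint of the interval. The two lemmas below supply these. The first rests on a three-way split used by Billey, Burdzy and Sagan \cite[Sec.\ 2]{BBS}.

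In this section, for finite words $u$ and $v = 0v'$, let $u*v$ be whichever of $u00v'$, $u01v'$ and $u10v'$ has the largest value of $P$, taking the first in case of a tie. Again $u*v$ begins with $u$ and has length $|u|+|v|+1$. Every nonempty peak word starts with $0$, so the restriction on $v$ is harmless.

\begin{lem}\label{lem:peakjoin}
For all finite words $u$ and $v = 0v'$,
\[
\tfrac13 P(u)P(v) \le P(u*v) \le P(u)P(v).
\]
\end{lem}

\begin{proof}
Let $|u| = n-1$ and $|v| = k-1$. The first $n$ terms of $X_1,\ldots,X_{n+k}$ have peak word $u$ and the last $k$ have peak word $v$ exactly when the peak word of the whole sequence begins with $u$ and ends with $v'$. This leaves open only the positions $n$ and $n+1$, which cannot both be peaks. By independence,
\[
P(u00v') + P(u01v') + P(u10v') = P(u)P(v),
\]
and the largest summand is at least a third of the sum.
\end{proof}

Part (b) of the next lemma is an instance of Kasraoui's factorization at two peaks that are three positions apart \cite[Lem.\ 5.1]{Kasraoui}, which is also the main tool for peaks in \cite{OT}. We include the short proof.

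\begin{lem}\label{lem:periodic}
\begin{itemize}
\item[(a)] For $n \ge 1$ we have $P(0^{n-1}) = 2^{n-1}/n!$.
\item[(b)] Let $b$ be a word of length $s-1$ that begins with $01$, ends with $1$, and has $P(b)>0$. Then $p_n((b0)^\omega)/n! = \Theta(P(b)^{n/s})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A permutation has no peak exactly when it decreases to the value $1$ and then increases. It is determined by the set of values to the left of $1$, which can be any subset of $\{2,\ldots,n\}$.

(b) Let $w = (b0)^\omega$, and cut $X_1,\ldots,X_{ms}$ into $m$ consecutive groups of $s$ terms. If the whole sequence has peak word $w|_{ms-1}$, then each group has peak word $b$. The converse holds too, because the first and last terms of each group are then adjacent to peaks and so cannot be peaks themselves. By independence, $P(w|_{ms-1}) = P(b)^m$. The values of $n$ between multiples of $s$ are covered by \eqref{eq:mono}.
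\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
(a) By Lemma~\ref{lem:periodic}(a), the word $0^\omega$ has growth rate $0$. Since $P(01) = \frac13$, Lemma~\ref{lem:periodic}(b) shows that $(010)^\omega$ settles the case $L = 1/\sqrt[3]{3}$. For $0<L<1/\sqrt[3]{3}$, fix $k \ge 2$ so large that the prefixes $x$ of $0^\omega$ and $y$ of $(010)^\omega$ of length $k-1$ satisfy
\[
P(x) \le L^k \le \tfrac13 P(y).
\]
Put $c = \frac13 P(x)$ and $R(u) = P(u)/L^{|u|}$. Whenever $P(u)>0$, Lemma~\ref{lem:peakjoin} gives $R(u*x)/R(u) \in [c,1]$ and $R(u*y)/R(u) \in [1,1/c]$. So the rule from the proof of Theorem~\ref{thm:descents} again keeps $R$ in $[c,1/c]$. By \eqref{eq:mono}, the resulting word $w$ satisfies $cL^{n+k} \le p_n(w)/n! \le L^{n-k}/c$ for all $n$.

(b) Let $z$ be the word constructed in (a) for $L$; all its prefixes have positive probability. For $t \ge 2$, put
\[
b_t = \bigl(01 * z|_{t-1}\bigr) * 01.
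\]
This word has length $t+5$, begins with $01$ and ends with $1$. Two applications of Lemma~\ref{lem:peakjoin} give
\[
\tfrac{1}{81} P(z|_{t-1}) \le P(b_t) \le P(z|_{t-1}).
\]
By Lemma~\ref{lem:periodic}(b), the periodic word $(b_t0)^\omega$ has growth rate $P(b_t)^{1/(t+6)}$. This tends to $L$ as $t \to \infty$, because $P(z|_{t-1})^{1/t} \to L$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

Both proofs use a single feature of descents and peaks: once the statistic is known on two adjacent stretches of a sequence, only boundedly many possibilities remain at the junction. The positions at which a fixed consecutive pattern occurs have the same feature. The method only fills in the values between two known growth rates, however, and says nothing about the extremes. This suggests the following question, in which descents are the case $\tau = 21$.

\begin{prob}
Fix a permutation $\tau \in \mathfrak{S}_r$. For $I \subseteq \NN$, count the permutations in $\Sn$ whose consecutive occurrences of $\tau$ start exactly at the positions in $I \cap [n-r+1]$. What are the largest and smallest growth rates, over the sets $I$ for which these counts are all positive?
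\end{prob}

Our construction also gives no information on how the growth rates are distributed. That question, studied numerically for descents by Luck \cite{Luck} and posed in \cite[Problem 5.3]{OT}, seems to call for different ideas.

\end{document}
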